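\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\title[Weyl group actions on real Borel orbits]
{Weyl group actions on real Borel orbits of spherical homogeneous spaces: the split case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\BBB}{\mathsf{B}}
\newcommand{\CCC}{\mathsf{C}}
\newcommand{\FFF}{\mathsf{F}}
\newcommand{\GGG}{\mathsf{G}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Bmax}{\B_{\mathrm{max}}}
\newcommand{\Bopen}{\B_{\mathrm{open}}}
\newcommand{\Omax}{\OO_{\mathrm{max}}}
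\newcommand{\vlW}{W^{\sharp}}
\newcommand{\tT}{\mathrm{T}}
\newcommand{\tN}{\mathrm{N}}
\newcommand{\Ru}[1]{#1_{\mathrm{u}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
Let $X$ be a spherical homogeneous space of a split real reductive group. Cupit-Foutou and Timashev attached to each simple reflection an involution of the set of real Borel orbits in $X(\RR)$, and asked when these involutions define an action of the Weyl group. We answer this question for every $X$. The necessary and sufficient condition is a finite list of congruences modulo~$2$ on the colors of $X$, attached to the subdiagrams of types $\AAA_2$ and $\CCC_3$ formed by spherical roots. It holds for all symmetric spaces. We also find the exact conditions for the open orbits and for the orbits of maximal rank, and show that the three conditions are different.
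\end{abstract}

\maketitle

\section*{Introduction}

Gram--Schmidt orthogonalization attaches a sequence of $n$ signs to a general real quadratic form in $n$ variables. By Sylvester's law of inertia, two such forms are equivalent exactly when their sequences differ by a permutation. The sequences label the open orbits of a Borel subgroup of $GL_n(\RR)$, and the permutations form the Weyl group. This action of the Weyl group extends to the non-open Borel orbits, which are labelled by involutions with signed fixed points.

Now let $X$ be any spherical homogeneous space of a split real reductive group $G$, with Borel subgroup $B$ and Weyl group $W$. Knop~\cite{Kn95} constructed an action of $W$ on the set of $B$-orbits in $X$. Cupit-Foutou and Timashev~\cite{CFT} lifted the action of each simple reflection to the set of $B(\RR)$-orbits in $X(\RR)$, and showed that the resulting \emph{reflection operators} detect the $G(\RR)$-orbits. Their main theorem says that the operators define an action of the very little Weyl group of $X$ on the \emph{open} real orbits, provided that no two adjacent simple roots of the same length are spherical roots. They also obtained an action of $W$ on the real orbits \emph{of maximal rank} when $X$ is symmetric or has no simple roots of a certain real type, called (T2), and they gave an example where a braid relation fails. They asked when $W$ acts on the set of \emph{all} real Borel orbits \cite[\S3.3]{CFT}.

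Later work has produced actions of $W$ on coarser sets, without assuming $G$ split. Knop and Zhgoon~\cite{KZ} act on the complex orbits of a minimal parabolic subgroup that have real points. Kuit and Sayag~\cite{KS} act on certain equivalence classes of real orbits of maximal rank.

In this paper we answer the question of Cupit-Foutou and Timashev in terms of the weight lattice, the spherical roots and the colors of $X$ (Theorem~\ref{thm:main}). We also replace the hypotheses of both of their theorems by necessary and sufficient conditions (Theorem~\ref{thm:max}). On orbits of maximal rank, the only obstacle is a pair of spherical roots of type $\AAA_2$ whose colors differ modulo~$2$. Two further obstacles appear in lower rank. One comes from subdiagrams of type $\CCC_3$, and the other from spherical roots that are doubles of roots of $G$.

The results are stated in Section~\ref{sec:statement}. In Section~\ref{sec:roots} we attach to every complex Borel orbit a root system, whose simple roots carry pairs of linear forms playing the role of colors. Here we use fixed points of tori as in Ressayre's work~\cite{Re}. Root systems of Borel orbits were considered by Gandini and Pezzini~\cite{GP} for strongly solvable stabilizers. For orbits of maximal rank, the transport of eigenfunctions and valuations to the open orbit goes back to Brion~\cite{Br} and Sakellaridis~\cite{Sa}.

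In Section~\ref{sec:braid} we express the braid relations in terms of these data. In Section~\ref{sec:obstr} we define obstructions, and show that each of them makes a braid relation fail. The converse is the heart of the paper and occupies Section~\ref{sec:lift}: an obstruction on any orbit can be lifted, one rank at a time, to the open orbit. The examples in Section~\ref{sec:examples} show that no part of the criterion is superfluous.

\section{Notation and basic material}\label{sec:basic}

\subsection{}
Varieties are identified with their sets of complex points. We fix a split connected reductive group $G$ over $\RR$, a split maximal torus $T$, and a Borel subgroup $B=TU$. We write $\Lambda$ for the character lattice of $T$, and $S\subseteq\Phi^+\subset\Phi$ for the simple, the positive and all roots. Angles and lengths refer to a $W$-invariant inner product, and simple roots are numbered as in Bourbaki. For $w\in W$ we choose a real representative $n_w\in N_G(T)$.

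Let $X=G/H$ be a spherical homogeneous space defined over $\RR$, with $X(\RR)\ne\varnothing$. Statements that do not mention real points hold for all complex spherical homogeneous spaces. An \emph{orbit} is a $B$-orbit in $X$, and a \emph{real orbit} is a $B(\RR)$-orbit in $X(\RR)$. The open orbit $\Omax$ has real points. For an orbit $\OO$, let $\Xi(\OO)$ be the lattice of weights $\chi$ of the $B$-eigenfunctions $f_\chi$ on $\OO$, and put $V(\OO)=\Xi(\OO)\otimes\QQ$. The \emph{rank} of $\OO$ is $\dim V(\OO)$. It is at most the rank of $\Omax$, and the difference is the \emph{corank} of $\OO$. We denote by
$$
\Bopen(X(\RR))\subseteq\Bmax(X(\RR))\subseteq\B(X(\RR))
$$
the sets of real orbits contained in $\Omax$, in the orbits of maximal rank, and in $X$.

For $K\subseteq S$, let $P_K=L_K\Ru{(P_K)}$ be the standard parabolic subgroup and $\Phi_K$ the root system of $L_K$. The \emph{$K$-subquotient} through $\OO$ is the spherical homogeneous $L_K$-space $P_K\OO/\Ru{(P_K)}$. We identify its complex and real orbits with those in $P_K\OO$. This preserves weight lattices and the operators $s_\alpha$, $\alpha\in K$, defined next \cite[\S3]{CFT}.

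\subsection{Reflection operators}
Let $\alpha\in S$ and $x\in X$. The orbits in $P_\alpha x$ correspond to the orbits on $P_\alpha/B=\PP^1$ of the image $Q_x\subseteq PGL_2$ of $(P_\alpha)_x$. The \emph{type} of $\alpha$ for these orbits is
\begin{itemize}
\item[(P)] if $Q_x=PGL_2$;
\item[(U)] if $Q_x$ has a nontrivial unipotent radical;
\item[(T)] if $Q_x$ is a maximal torus;
\item[(N)] if $Q_x$ is the normalizer of a maximal torus.
\end{itemize}
In types (T) and (N) the torus fixes two \emph{special points} $p_\pm\in\PP^1$. They give orbits $\OO_\pm$, which coincide in type (N). We say that the open orbit of $P_\alpha x$ \emph{covers} $\OO_\pm$ via $\alpha$.

Knop's operator $s_\alpha$ interchanges the two orbits in type (U), interchanges $\OO_+$ and $\OO_-$, and fixes everything else. These operators define an action of $W$, and $\Xi(w\OO)=w\Xi(\OO)$ \cite{Kn95}. We call $w\OO$ a \emph{translate} of $\OO$. Any non-open orbit $\OO$ is non-open in some $P_\alpha\OO$, and passing to a covering orbit raises the rank by one. Hence an orbit has maximal rank if and only if none of its translates is covered. It is then joined to $\Omax$ by steps of type (U) that increase the dimension.

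If $x$ is real, the real orbits in $P_\alpha(\RR)x$ correspond to the orbits on $\PP^1(\RR)$ of the image $R_x$ of $(P_\alpha)_x(\RR)$. Its identity component $R_x^\circ$ is transitive, except in two cases. In type (U) its orbits are a point and a line; interchange them. In types (T) and (N) with real special points, its orbits are $p_+$, $p_-$ and two arcs; interchange the points, and interchange the arcs. This involution commutes with $R_x$. The induced involution $s_\alpha$ of $\B(X(\RR))$ is the \emph{reflection operator} of \cite[\S3.3]{CFT}. It lifts Knop's operator.

\subsection{Recalls on spherical varieties}\label{subsec:recalls}
Put $\Xi=\Xi(\Omax)$. Let $\Sigma$ be the set of spherical roots of $X$, normalized to be primitive in $\Xi$, and put
$$
\Sigma^\tT=\Phi\cap\Sigma,\qquad \Sigma^\tN=\Phi\cap\tfrac12\Sigma .
$$
A \emph{color} is a $B$-stable prime divisor $D\subset X$. It defines the form $\rho(D):\chi\mapsto\operatorname{ord}_Df_\chi$ on $\Xi$. A simple root $\alpha$ \emph{moves} $D$ if $P_\alpha D\ne D$. We use the following standard facts; see \cite{Ti,Lu,BL,Kn14}. The types in them refer to $\Omax$.

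\smallskip\noindent
(R1) The set $\Sigma\subset\QQ_{\ge0}S$ is a base of a root system $R_X\subset\Xi$ with Weyl group $W_X$. The stabilizer of $\Omax$ in $W$ induces $W_X$ on $\Xi$. If $X$ is quasi-affine, this stabilizer contains every element acting trivially on $\Xi$ \cite[\S6]{Kn95}. A punctured affine cone over $X$ is a quasi-affine $(G\times\CC^\times)$-space with the same orbits and operators, and a larger weight lattice.

\smallskip\noindent
(R2) A simple root $\alpha$ has type (T), resp.\ (N), if and only if it lies in $\Sigma^\tT$, resp.\ $\Sigma^\tN$. In type (P), it moves no color and $\alpha\perp\Xi$. In type (U), resp.\ (N), it moves one color, with $\rho(D)=\alpha^\vee$, resp.\ $\alpha^\vee/2$. In type (T), it moves two colors. For each of these and each $\sigma\in\Sigma$ we have $\rho(D)(\sigma)\le1$, with equality exactly when $\sigma$ is a simple root moving $D$.

\smallskip\noindent
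(R3) The possible non-simple roots $\gamma\in\Sigma^\tT$ are as follows.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{|l|l|l|l|}
\hline
\text{Support}&\gamma&\text{Always of type (P)}&\gamma^\vee\text{ on }\Xi\\ \hline
\AAA_n,\ n\ge2&\alpha_1+\dots+\alpha_n&\alpha_2,\dots,\alpha_{n-1}&\alpha_1^\vee+\alpha_n^\vee\\
\BBB_n,\ n\ge2&\alpha_1+\dots+\alpha_n&\alpha_2,\dots,\alpha_{n-1}&2\alpha_1^\vee+\alpha_n^\vee\\
\CCC_n,\ n\ge3&\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n&\alpha_3,\dots,\alpha_n&2\alpha_2^\vee+\alpha_1^\vee\\
\FFF_4&\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4&\alpha_1,\alpha_2,\alpha_3&2\alpha_4^\vee\\
\GGG_2&2\alpha_1+\alpha_2&\alpha_2&2\alpha_1^\vee\\
\GGG_2&\alpha_1+\alpha_2&&3\alpha_2^\vee+\alpha_1^\vee\\ \hline
\end{array}
$$
A non-simple root in $\Sigma^\tN$ has a root of type (P) in its support. If $\sigma\in\Sigma$ does not lie in $\Phi\cup2\Phi$, then it is not proportional to a root, and $\ZZ\Phi\cap\QQ\sigma\subseteq\ZZ\sigma$.

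\smallskip\noindent
(R4) The spherical roots of the $K$-subquotient through $\Omax$ are those of $X$ with support in $K$. Dividing $X$ by the center of $G$ preserves the colors, and preserves the spherical roots up to scalars. The space $X$ is determined by $\Xi$, $\Sigma$ and the colors, each given with its form $\rho(D)$ and the simple roots that move it \cite{Lo}.

\smallskip\noindent
(R5) The identity component of the equivariant automorphism group $N_G(H)/H$ is a torus with character lattice $\Xi/(\Xi\cap\QQ\Sigma)$. It acts on $f_\chi$ by the class of $\chi$.

\section{Action of the Weyl group}\label{sec:statement}

For $\gamma\in\Sigma^\tT$, choose a color $D$ with $\rho(D)(\gamma)=1$, and put $\rho_\gamma=\rho(D)$. For a possibly empty set $I\subseteq\Sigma^\tN$ of pairwise orthogonal roots, put
$$
\Gamma_I=\{\ph\in2\Lambda\cap(\Xi+\ZZ I)\mid \ph\perp I\}.
$$
In particular $\Gamma_\varnothing=\Xi\cap2\Lambda$. If $\gamma\perp I$, let
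$$
t^I_\gamma:\Gamma_I\longrightarrow\ZZ/2\ZZ,\qquad \ph\longmapsto\rho_\gamma(\ph)\bmod2 .
$$
Lemma~\ref{lem:pairs} and Proposition~\ref{prop:colors} will show that $D$ exists, that $\rho_\gamma$ is integral on $\Gamma_I$, and that nothing below depends on the choice of $D$. They also show that $t^I_\gamma=0$ unless $\gamma$ is a simple root of $G$.

\begin{theorem}\label{thm:main}
The reflection operators define an action of $W$ on $\B(X(\RR))$ if and only if the following two conditions hold for every set $I\subseteq\Sigma^\tN$ of pairwise orthogonal roots and all $\gamma_i\in\Sigma^\tT$ orthogonal to $I$.
\begin{itemize}
\item[\textup{(A)}] If $\gamma_1,\gamma_2$ form a base of type $\AAA_2$, then $t^I_{\gamma_1}=t^I_{\gamma_2}$.
\item[\textup{(C)}] If $\gamma_1,\gamma_2,\gamma_3$ form a base of type $\CCC_3$, with $\gamma_3$ long and adjacent to $\gamma_2$, and if $\rho_{\gamma_2}(\gamma_3)$ is odd, then $t^I_{\gamma_3}=0$ or $t^I_{\gamma_3}=t^I_{\gamma_2}$.
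\end{itemize}
\end{theorem}

In particular, the answer does not depend on the real structure of $X$. Recall that the \emph{very little Weyl group} $\vlW_X$ is generated by the $s_\alpha$ with $\alpha\in S\cap(\Sigma^\tT\cup\Sigma^\tN)$.

\begin{theorem}\label{thm:max}
The reflection operators define
\begin{enumerate}
\item an action of $W$ on $\Bmax(X(\RR))$ if and only if \textup{(A)} holds for $I=\varnothing$;
\item an action of $\vlW_X$ on $\Bopen(X(\RR))$ if and only if \textup{(A)} holds for $I=\varnothing$ and $\gamma_1,\gamma_2\in S$.
\end{enumerate}
\end{theorem}

Under the hypothesis of the main theorem of \cite{CFT}, the condition in (2) is empty. Whenever it holds, the $\vlW_X$-orbits on $\Bopen(X(\RR))$ parameterize the $G(\RR)$-orbits on $X(\RR)$, by \cite[\S3.3]{CFT}. Both theorems are proved in \S\ref{subsec:end}.

\begin{corollary}
If no two roots in $\Sigma^\tT$ form a base of type $\AAA_2$, then the reflection operators define an action of $W$ on $\B(X(\RR))$. This is the case for every symmetric space.
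\end{corollary}

\begin{proof}
The first claim is immediate. The second concerns only the complex variety, so we may assume that the involution $\vartheta$ preserves $T$ and acts on $\Xi$ by $-1$, and that $eH\in\Omax$ \cite[\S26]{Ti}. Suppose that $\gamma_1,\gamma_2\in\Sigma^\tT$ form a base of type $\AAA_2$. The semisimple subgroup with roots $\Phi\cap(\QQ\gamma_1+\QQ\gamma_2)$ is $\vartheta$-stable. In its simply connected cover, the fixed subgroup of $\vartheta$ is connected and contains $\gamma_1^\vee(-1)$. Hence $\gamma_1^\vee(-1)\in H\cap T$. But $\gamma_2\in\Xi$ is trivial on $H\cap T$, whereas $\gamma_2(\gamma_1^\vee(-1))=-1$.
\end{proof}

\section{Root systems of Borel orbits}\label{sec:roots}

\subsection{Semisimple rank one}
Suppose that $\OO=Bx$ covers $\OO_\pm$ via $\alpha$. For $\chi\in\Xi(\OO)$, the function $g\mapsto f_\chi(g^{-1}x)$ on $P_\alpha$ is a rational section of a line bundle of degree $\langle\chi,\alpha^\vee\rangle$ on $\PP^1$. Let $\theta^\pm(\chi)$ be its order at $p_\pm$. We extend $\theta^\pm$ linearly to $V(\OO)$, so that $\theta^++\theta^-=\alpha^\vee$.

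\begin{lemma}\label{lem:rk1}
\textup{(1)} We have $\theta^\pm(\alpha)=1$ and $\Xi(\OO_\pm)=\{\chi-\theta^\pm(\chi)\alpha\mid\chi\in\Xi(\OO)\}$. In type \textup{(T)}, $\alpha\in\Xi(\OO)$. In type \textup{(N)}, $\alpha\notin\Xi(\OO)$, $2\alpha\in\Xi(\OO)$ and $\theta^\pm=\alpha^\vee/2$.

\textup{(2)} Let $x$ be real. The real orbits in $\OO$ are separated by the signs of the real functions $f_\ph$, $\ph\in\Xi(\OO)\cap2\Lambda$. If $p_\pm$ are real, then $s_\alpha$ multiplies the sign of $f_\ph$ on $B(\RR)x$ by $(-1)^{\theta^+(\ph)}$. Otherwise it fixes $B(\RR)x$.

\textup{(3)} In type \textup{(T)}, the reality of $p_\pm$ does not depend on $x\in\OO(\RR)$, and it holds if $\theta^+\ne\theta^-$. In type \textup{(N)}, it is determined by the sign of $f_{2\alpha}(x)$, and both cases occur.
\end{lemma}

\begin{proof}
(1) Pass to the subquotient $L_\alpha/A$. In type (T) we may take $A\subset T$. The open subset $U_\alpha\times U_{-\alpha}\times T/A$ is $\OO\cup\OO_+$. On it, the characters of $T/A$ are invertible eigenfunctions, and the coordinate of $U_{-\alpha}$ has weight $\alpha$ and a simple zero along $\OO_+$. So $\Xi(\OO)=\Xi(\OO_+)\oplus\ZZ\alpha$, and $\theta^+$ is the coefficient of $\alpha$. The same holds for $\OO_-$. Note that $f_{-\alpha}$ is proportional to the difference $p_+-p_-$ of the affine coordinates of the special points. In type (N) there is a double cover of type (T), whose deck transformation interchanges $p_\pm$ and so changes the sign of $f_\alpha$. Its lattice is therefore $\Xi(\OO)+\ZZ\alpha$, and the claims follow.

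(2) The real orbits in $\OO$ correspond to the $T(\RR)$-orbits on $(\OO/U)(\RR)\simeq\operatorname{Hom}(\Xi(\OO),\RR^\times)$. The image of $T(\RR)$ consists of the homomorphisms that are positive on $\Xi(\OO)\cap2\Lambda$. For $\ph\in2\Lambda$, the section defined by $f_\ph$ has a well-defined sign on $\PP^1(\RR)\setminus\{p_\pm\}$, which changes across $p_+$ according to the parity of its order.

(3) In type (T), the special points are real if and only if $\OO_+$ is stable under conjugation. If conjugation interchanges $\OO_\pm$, then $\theta^+=\theta^-$. In type (N), they are real if and only if $(p_+-p_-)^2>0$. Both signs occur because $2\alpha\notin2\Xi(\OO)$.
\end{proof}

\subsection{}
For any orbit $\OO$, put
$$
\Phi_\OO=\{\beta\in\Phi\cap V(\OO)\mid s_\beta\OO=\OO\}.
$$
This is a root system, and $\Phi_{w\OO}=w\Phi_\OO$. Let $\Delta_\OO$ be its base contained in $\Phi^+$. A simple root lies in $\Phi_\OO$ if and only if $\OO$ covers an orbit via it, since in all other cases either $s_\alpha\OO\ne\OO$ or $\alpha\perp V(\OO)$.

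We say that $\beta\in\Phi_\OO$ has \emph{type} (T) if $\beta\in\Xi(\OO)$, and \emph{type} (N) otherwise. Translating $\beta$ to a simple root, we get
\begin{equation}\label{eq:N}
2\nu\in\Xi(\OO)\quad\text{and}\quad\langle\Xi(\OO),\nu^\vee\rangle\subseteq2\ZZ\qquad\text{for $\nu$ of type (N)}.
\end{equation}

Let $W'\subseteq W_X$ be generated by the reflections in the spherical roots not lying in $\Phi\cup2\Phi$. We say that $X$ has \emph{full rank} if $\Phi\subset V(\Omax)$.

\begin{lemma}\label{lem:open}
\textup{(1)} The roots of types \textup{(T)} and \textup{(N)} in $\Delta_{\Omax}$ form the sets $W'\Sigma^\tT$ and $W'\Sigma^\tN$.

\textup{(2)} If $\Phi\subset V(\OO)$, then $\OO$ has maximal rank and $X$ has full rank. In this case $W'=1$, and every root in $\Delta_{\Omax}$ is either simple, or of type \textup{(T)} and a sum of two adjacent simple roots.
\end{lemma}

\begin{proof}
By (R1), a root in $V(\Omax)$ lies in $\Phi_{\Omax}$ if and only if its reflection lies in $W_X$. Thus $\Phi_{\Omax}=W_X(\Sigma^\tT\cup\Sigma^\tN)$. The dominant chamber of this root system is the union of the $W'$-translates of the dominant chamber of $R_X$, which gives (1).

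If $\Phi\subset V(\OO)$, no translate of $\OO$ is covered, by Lemma~\ref{lem:rk1}. An element of $W$ inducing a reflection on $V(\Omax)\supset\Phi$ is a reflection, so $W'=1$. No simple root has type (P) for $\Omax$, and (R3) gives the last claim.
\end{proof}

\subsection{Fixed points of tori}
Let $T_\OO\subseteq T$ be the identity component of the common kernel of $\Xi(\OO)$. The next lemma adapts arguments of Ressayre~\cite{Re}.

\begin{lemma}\label{lem:fixed}
Let $C\subseteq T_\OO$ be a subtorus, and let $M$ be its centralizer, with roots $\Phi_M$ and Weyl group $W_M$. Then $\OO^C$ is a single $(B\cap M)$-orbit with weight lattice $\Xi(\OO)$, and it meets every real orbit in $\OO$. The $M$-orbit $Y=M\OO^C$ is spherical. Moreover:
\begin{enumerate}
\item If $w\Phi_M^+\subseteq\Phi^+$ and $x\in\OO^C$, then $n_wx\in w\OO$. If $x$ is real, the operators along any reduced word for $w$ take $B(\RR)x$ to $B(\RR)n_wx$.
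\item For $\alpha\in S\cap\Phi_M$, the $\alpha$-subquotients of $X$ through $\OO$ and of $Y$ through $\OO^C$ are isomorphic.
\item For $w\in W_M$ we have $(w\OO)^C=w(\OO^C)$. In particular $\Phi_\OO=\Phi_{\OO^C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The torus $C$ acts trivially on $\OO/U$. By conjugacy of maximal tori in the stabilizers in $CU$, its fixed points in each $U$-orbit form one $(U\cap M)$-orbit, and likewise over $\RR$. This proves the claims on $\OO^C$. The variety $Y$ has finitely many $(B\cap M)$-orbits, so it is spherical. The same argument with $\Ru{(P_\alpha)}$ in place of $U$ proves (2).

By induction on the length, (1) reduces to $w=s_\alpha$ with $\alpha\notin\Phi_M$. Then the image of $C$ in $Q_x$ is a maximal torus of $PGL_2$, and its two fixed points correspond to $x$ and $n_wx$. In each of the four types, $s_\alpha$ takes the orbit of one to the orbit of the other.

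For (3), let $\beta$ be a simple root of $M$. There is $w$ with $w\Phi_M^+\subseteq\Phi^+$ and $w\beta\in S$. By (1), translation by $n_w$ reduces the claim for $s_\beta$ to the claim for $s_{w\beta}$, which follows from (2).
\end{proof}

\begin{lemma}\label{lem:small}
Let $S=\{\alpha,\beta\}$, let $m$ be the order of $s_\alpha s_\beta$ in $W$, and suppose that $\Phi_\OO$ has rank at most one. Then $(s_\alpha s_\beta)^m$ fixes every real orbit in $\OO$. If $\Phi_\OO=\{\pm\alpha\}$, and $v=\cdots s_\alpha s_\beta$ has $m-1$ factors, then $v\alpha\in S$, and $v$ carries the forms $\theta^\pm$ of $(\OO,\alpha)$ to those of $(v\OO,v\alpha)$.
\end{lemma}

\begin{proof}
We first reduce to the case $\Phi\not\subset V(\OO)$. Otherwise $\OO$ has maximal rank and $|\Sigma|\le1$, by Lemma~\ref{lem:open}. The torus $A$ of (R5) is split, as the $f_\chi$ can be chosen real. Let $G\times A$ act on $X$, with $A$ acting through the squaring map. Since $A$ and the group of squares in $A(\RR)$ are connected, the complex and real orbits do not change. Neither do the operators and the orders of eigenfunctions. For the new action $V(\Omax)\cap\QQ\Phi=\QQ\Sigma\ne\QQ\Phi$, as required.

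Now apply Lemma~\ref{lem:fixed} with $C=T_\OO$. If $\Phi_M=\varnothing$, then (1) shows that the word $(s_\alpha s_\beta)^m$ moves a real $C$-fixed point by an element of $T(\RR)$. Otherwise $\Phi_M$ has rank one. The word generates a normal subgroup of the infinite dihedral group, so we may translate $\OO$ and assume that $\Phi_M=\{\pm\alpha\}$. By (1), the word $v$ acts as $n_v$ on all orbits meeting $Y$. By (2), $n_v$ identifies the $\alpha$-subquotient through $\OO$ with the $v\alpha$-subquotient through $v\OO$. This gives the second claim. It also gives $vs_\alpha=s_{v\alpha}v$ on the real orbits in $\OO$, which is the braid relation.
\end{proof}

\subsection{Coweights}\label{subsec:marked}
Let $\gamma\in\Delta_\OO$. Choose $w\in W$ with $w\Delta_\OO\subseteq\Phi^+$ and $w\gamma\in S$, and pull back the two forms of $(w\OO,w\gamma)$ to $V(\OO)$. We call the resulting forms $\theta^\pm_\gamma$ the \emph{coweights} of $\gamma$.

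This unordered pair does not depend on $w$. Indeed, the possible $w$ correspond to the Weyl chambers of $\Phi$ that lie in the dominant chamber of $\Phi_\OO$ and have a facet in the wall $\gamma=0$. These facets fill a convex set. So any two are joined by a chain in which consecutive facets share a face of codimension two where no root of $\Phi_\OO$ other than $\pm\gamma$ vanishes. Lemma~\ref{lem:small}, applied to the subquotient defined by such a face, shows that the pair does not change.

Every base of $\Phi_\OO$ has the form $w^{-1}\Delta_{w\OO}$, and its elements acquire well-defined coweights from $\Delta_{w\OO}$. We call it a \emph{marked base} of $\OO$. Translation by any $w\in W$ carries marked bases of $\OO$ to marked bases of $w\OO$. We write $\theta_\gamma$ for either coweight when the choice does not matter. For instance, $\theta_\gamma(\ph)\bmod2$ is well defined if $\ph\in2\Lambda$ and $\theta^+_\gamma(\ph)\in\ZZ$.

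The root system and coweights of $\OO$ agree with those of $\OO^C$, by Lemma~\ref{lem:fixed}. They are also unchanged by finite covers of $X$, although type (N) may become type (T). In the $K$-subquotient, the base of $\OO$ is $\Delta_\OO\cap\Phi_K$, with the same coweights.

Let $\Pi$ be a subset of a marked base. A general point of the corresponding face of a chamber of $\Phi_\OO$ can be made dominant. So, after a translation, $\Pi\subseteq\Delta_\OO$ and $\QQ\Pi=\QQ K$ for some $K\subseteq S$. By Lemma~\ref{lem:open}(2), the $K$-subquotient has full rank, and further steps of type (U) make $\OO$ its open orbit, with base $\Pi$. We call it the \emph{subquotient spanned by $\Pi$}.

\section{Braid relations}\label{sec:braid}

\subsection{Solvable models}\label{subsec:models}
We need the following strongly solvable spherical subgroups; see \cite{Av} for the general theory. Let $\Psi\subseteq\Phi^+$ be a basis of $\ZZ\Phi$ whose complement in $\Phi^+$ is closed under addition. Let $A\subseteq T$ be a closed subgroup with $AZ(G)=T$, and put
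$$
H(A,\Psi)=A\prod_{\beta\in\Phi^+\setminus\Psi}U_{-\beta}.
$$
The quotient $G/H(A,\Psi)$ has the open subset $U\times\prod_{\beta\in\Psi}U_{-\beta}\times T/A$. Hence $\Xi=A^\perp\oplus\ZZ\Psi$, where $A^\perp$ is the character lattice of $T/A$. The coordinate of $U_{-\beta}$ defines a color $D_\beta$, and $\rho(D_\beta)$ is the coefficient of $\beta$.

Each simple root moves the preimage of a Schubert divisor of $G/B^-$, and so it moves at most one $D_\beta$. Each $D_\beta$ is moved by some simple root. Therefore each simple root moves exactly one $D_\beta$, and $\Sigma=S$.

\subsection{Regular stabilizers in rank two}\label{subsec:regular}
Let $S=\{a,b\}$, with $a$ not longer than $b$. Suppose that $X$ has full rank and that the stabilizer $H$ of some point $x$ is \emph{regular}, meaning that $(H\cap T)Z(G)=T$. Let $R$ be the set of roots of $\h$. The image of $H$ in the adjoint group has dimension $|\Phi^+|$, so $|R|=|\Phi^+|-2$. The group $HZ(G)$ has finite index in $N_G(H)$, so $|\Sigma|=2$ by (R5).

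We have $V(\Omax)=V_0\oplus\QQ\Phi$, where $V_0=V(Bx)$. For a positive root $\beta\notin R\cup-R$, let $L_\beta\supset T$ be the Levi subgroup with roots $\pm\beta$, and let $\OO(\beta)$ be the orbit of a general point of $L_\beta x$. By Lemmas~\ref{lem:rk1} and~\ref{lem:fixed},
\begin{equation}\label{eq:Obeta}
V(\OO(\beta))=V_0\oplus\QQ\beta,\qquad\Delta_{\OO(\beta)}=\{\beta\},\qquad\text{one coweight of $\beta$ vanishes on $V_0$}.
\end{equation}

Suppose that $\Phi$ is not of type $\GGG_2$. Listing the closed sets $R$ of the given size, we find the following possibilities for $H^\circ$, up to conjugation by $W$:
\begin{itemize}
\item[(i)] $H(A,\{a,b\})$;
\item[(ii)] $H(A,\{a,a+b\})$, in type $\BBB_2$;
\item[(iii)] $R=\{\pm\delta\}$ with $\delta$ long, in type $\BBB_2$;
\item[(iv)] $R=\{\pm\delta\}$ with $\delta$ short, in type $\BBB_2$.
\end{itemize}
In case (iii) the adjoint quotient of $G/H^\circ$ is $SO_5/GL_2$, and $\Sigma=\{a,a+b\}$. In case (iv) it is $Sp_4/GL_2$, $\Sigma=\{2a,b\}$, and $\theta^\pm_b(2a)=-1$; see \cite{Wa}.

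In cases (i) and (ii), write $\Psi=\{\beta,\beta'\}$. Then $\OO(\beta)$ is the open orbit of $D_{\beta'}$, and the coweight in \eqref{eq:Obeta} is the restriction of $\rho(D_\beta)$. The values of the coweights of $\Omax$ are
\begin{equation}\label{eq:values}
\begin{aligned}
\text{(i)}\quad&\theta_a^\pm(b)=0,\ \langle b,a^\vee\rangle, &\quad&\theta_b^\pm(a)=0,\ \langle a,b^\vee\rangle;\\
\text{(ii)}\quad&\theta_a^\pm(b)=-1,\ -1, &&\theta_b^\pm(a)=0,\ -1.
\end{aligned}
\end{equation}
In case (ii), $a$ moves $D_a$ and $b$ moves $D_{a+b}$. Thus a color of the long root $b$ yields a coweight of the short root $a+b$ in lower rank. This is the origin of condition (C).

\subsection{Coweights and colors}
After passing to a finite cover of $G$, every color has an equation $F_D\in\CC[G]$. It is a $(B\times H)$-eigenfunction of some $B$-weight $\omega_D$. For $\alpha\in S$, the number $\langle\omega_D,\alpha^\vee\rangle$ is $0$ if $\alpha$ does not move $D$. Otherwise it is $2$ in type (N), and $1$ in types (U) and (T) \cite{Lu}.

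\begin{lemma}\label{lem:mult}
Let $\OO$ have maximal rank and $\alpha\in S\cap\Phi_\OO$. Let $w$ take $\OO$ to $\Omax$ by steps of type \textup{(U)} that increase the dimension. Then $\gamma=w\alpha$ lies in $\Delta_{\Omax}$, and
$$
\theta^\pm_\gamma=\sum_Dm_D^\pm\,\rho(D),\qquad m^\pm_D\in\ZZ_{\ge0},\qquad m_D^++m_D^-=\langle\omega_D,\gamma^\vee\rangle .
$$
The numbers $m^\pm_D$ depend only on the image of $H$ in the adjoint group.
\end{lemma}

\begin{proof}
Consider one step $s=s_\delta$, from $\OO_1$ up to $\OO_2$. Since $\delta\notin\Phi_{\OO_1}$, we have $s\Delta_{\OO_1}=\Delta_{\OO_2}$. Also $n_s\OO_1\subseteq\OO_2$. If $F$ is a $(B\times H)$-eigenfunction of weight $\omega$ over $\OO_2$, then $g\mapsto F(n_sg)$ is one of weight $s\omega$ over $\OO_1$. Indeed, it is invariant under $\Ru{(P_\delta)}$, and $U=\Ru{(P_\delta)}U_x$ for $x\in\OO_1$.

By induction, the regular function $g\mapsto F_D(n_wg)$ restricts over $\OO$ to a nonzero eigenfunction of weight $w^{-1}\omega_D$. It defines a regular section of degree $\langle\omega_D,\gamma^\vee\rangle$ on $P_\alpha/B$, which vanishes only at $p_\pm$. Let $m_D^\pm$ be its orders there. The formula follows, since $f_\chi=\prod_DF_D^{\rho(D)(\chi)}$ up to a unit of $\CC[G]$.
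\end{proof}

\begin{lemma}\label{lem:pairs}
Let $\gamma\ne\gamma'$ lie in a marked base, and let $\Phi'=\Phi\cap(\QQ\gamma+\QQ\gamma')$. One of the following holds.
\begin{enumerate}
\item The roots $\gamma,\gamma'$ form a base of $\Phi'$. If a coweight of $\gamma$ is positive on $\gamma'$, then both roots have type \textup{(T)} and it is also a coweight of $\gamma'$.
\item The system $\Phi'$ has type $\BBB_2$ or $\GGG_2$, and $\{\gamma,\gamma'\}=\{a,a+b\}$ for a base $\{a,b\}$ with $a$ short. The root $a+b$ has type \textup{(T)}, and its coweights are the coroots $b^\vee$ and $(a+b)^\vee-b^\vee$.
\end{enumerate}
In particular, if $\gamma'$ has type \textup{(N)} and $\gamma\perp\gamma'$, then either $\theta^\pm_\gamma(\gamma')=0$, or $\gamma,\gamma'$ are short and $\theta_\gamma^\pm=(\gamma\pm\gamma')^\vee$. In both cases $\theta^\pm_\gamma(\gamma')\in\ZZ$.
\end{lemma}

\begin{proof}
Pass to the subquotient spanned by $\gamma,\gamma'$. By Lemma~\ref{lem:open}(2) and (R2), only the coweights in (2) remain to be found. We may assume $H$ connected. By the classification in rank two \cite{Wa}, its image in the adjoint group is $GL_2\subset SO_5$ or a maximal parabolic subgroup of $SL_3\subset G_2$. Thus $H$ is regular and $R$ contains a pair $\pm\delta$ of long roots. The positive root $\beta\perp\delta$ does not lie in $R\cup-R$. There are three colors: $D^\pm$, moved by $a$, and $D_b$, moved by $b$.

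Apply Lemma~\ref{lem:mult} to $\OO=s_b\Omax$ and $\alpha=a$. Each of $D^\pm$ occurs in exactly one coweight of $a+b$. We claim that they occur in the same one. To see this, we may replace $G$ by the product of its adjoint group with $\CC^\times$, and $H$ by the graph of a nontrivial character of its image. Then $\Xi$ has rank $3$ and all invertible functions on $X$ are constant, so the three forms $\rho(D)$ are linearly independent. The coroots span a $W$-stable plane $E$, with basis $\rho(D^+)+\rho(D^-)$ and $\rho(D_b)$.

Since $H$ contains the image of $\delta^\vee$, \eqref{eq:Obeta} gives $V(\OO(\beta))=\ker\delta^\vee$. A translate of $\OO(\beta)$ is covered by an orbit of maximal rank, so some coweight of $\Delta_{\Omax}$ lies in $E$. It is not $\rho(D^\pm)$, hence it is a coweight of $a+b$. This proves the claim. One coweight of $a+b$ is therefore a multiple of $b^\vee$, and its value on $a+b$ shows that it equals $b^\vee$.
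\end{proof}

\begin{proposition}\label{prop:colors}
Let $\gamma\in\Sigma^\tT$. There is a color $D$ with $\rho(D)(\gamma)=1$, and for any such color $\rho(D)$ is a coweight of $\gamma\in\Delta_{\Omax}$. If $\gamma\notin S$, then $\rho(D)$ is the restriction of a simple coroot.
\end{proposition}

\begin{proof}
For $\gamma\in S$ this follows from (R2). Let $\gamma\notin S$. The last column in (R3) has the form $k\beta^\vee+\beta'^\vee$, with $\langle\gamma,\beta^\vee\rangle=1$. The second term may be absent, and in the first row there are two choices of $\beta$. By (R2), the colors with $\rho(D)(\gamma)=1$ are those moved by such a $\beta$, and $\rho(D)=\beta^\vee$.

Pass to the subquotient defined by the support of $\gamma$. Take $w'$ with $w'\Delta_{\Omax}\subseteq\Phi^+$ and $w'\gamma\in S$. Take $w$ as in Lemma~\ref{lem:mult} for $\OO=w'\Omax$. Then $ww'$ induces an element of $W_X$ preserving $\Delta_{\Omax}$. It fixes $\gamma$: in the first five rows $\gamma$ is dominant, hence orthogonal to all other spherical roots, and in the last row $W'=1$. So Lemma~\ref{lem:mult} applies to $\gamma$.

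If $\beta'$ is absent or has type (P) or (U), then one coweight is a multiple of $\beta^\vee$, hence equal to it. Otherwise $\beta'\in\Delta_{\Omax}$. Then $\langle\gamma,\beta'^\vee\rangle\le0$ and $\beta'$ is orthogonal to the roots of type (P). This leaves the rows $\BBB_2$, $\CCC_n$ and the last one, where the pair $\beta',\gamma$ falls under Lemma~\ref{lem:pairs}(2). In rank two we are done. In the row $\CCC_n$, the coweights of $\beta'$ are nonpositive on $\gamma$ by (R2), so $\beta'=a$ and $\gamma=a+b$. Then $b^\vee=\alpha_2^\vee+\dots+\alpha_n^\vee$, which equals $\alpha_2^\vee$ on $\Xi$.
\end{proof}

\subsection{}
We can now decide the braid relations over one $W$-orbit of complex orbits.

\begin{proposition}\label{prop:braid}
Let $\OO(\RR)\ne\varnothing$. The braid relations hold on the real orbits in the translates of $\OO$ if and only if
$$
\theta_\gamma\equiv\theta_{\gamma'}\pmod2\quad\text{on }\Xi(\OO)\cap2\Lambda
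$$
for all $\gamma,\gamma'\in\Delta_\OO$ of type \textup{(T)} forming a base of type $\AAA_2$. For $\gamma,\gamma'\in S\cap\Phi_\OO$, the relation between $s_\gamma$ and $s_{\gamma'}$ holds on the real orbits in $\OO$ if and only if this pair does not violate the condition.
\end{proposition}

\begin{proof}
Each relation is tested in a subquotient of semisimple rank two through a translate of $\OO$. By Lemma~\ref{lem:small}, only the subquotients spanned by pairs in $\Delta_\OO$ matter. So we may assume that $|S|=|\Delta_\OO|=2$ and $\OO=\Omax$. Let $m$ be the order in $W$ of the product of the two simple reflections.

\emph{Case $\Delta_\OO=S=\{\alpha_1,\alpha_2\}$.} Encode the real orbits in $\OO$ by their sign vectors $e$ in $\operatorname{Hom}(\Xi\cap2\Lambda,\ZZ/2\ZZ)$, and let $t_i$ be the class of $\theta_{\alpha_i}$. By Lemma~\ref{lem:rk1},
$$
s_i(e)=e+q_i(e)\,t_i,
$$
where $q_i$ is constant in type (T), and $q_i(e)=e(2\alpha_i)+\text{const}$ in type (N). Put $c_{ij}=q_j(e+t_i)-q_j(e)$, so that $c_{ii}=0$.

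If $c_{12}=c_{21}=0$, the operators commute. If exactly one of $c_{12},c_{21}$ is nonzero, then on each coset $e+\langle t_1,t_2\rangle$ one operator is a translation and the other is an affine involution. Hence $(s_1s_2)^4=1$. If both are nonzero, then $(q_1,q_2)$ are coordinates on each coset, in which $s_1,s_2$ are the two elementary transvections. Hence $(s_1s_2)^3=1$.

For $m=2$, Lemma~\ref{lem:pairs} gives $c_{12}=c_{21}=0$. For $m=4$, they cannot both be nonzero: both roots would have type (N), and $c_{ij}\equiv\langle\alpha_j,\alpha_i^\vee\rangle$. For $m=3$ or $6$ the Cartan integers are odd, so the roots have the same type, by \eqref{eq:N}. In type (N) we have $c_{12}=c_{21}=1$, and the relation holds. In type (T) we have $\theta^+_{\alpha_i}\ne\theta^-_{\alpha_i}$, so $s_i$ is the translation by $t_i$. The relation then holds if $m=6$, and it is equivalent to $t_1=t_2$ if $m=3$.

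\emph{Case $\Delta_\OO=\{a,a+b\}$.} The coweights of $a$ for $s_b\OO$ are coroots, by Lemma~\ref{lem:pairs}. So $s_a$ fixes all real orbits in $s_b\OO$, and $(s_as_b)^2$ acts as $s_a$ on the real orbits in $\OO$. Thus the relation holds if $m=4$. If $m=6$, then $a$ and $a+b$ form a base of type $\AAA_2$ and both have type (T). The relation holds if and only if the translation $s_a$ is trivial, that is, if and only if $\theta_a\equiv0\equiv\theta_{a+b}$ on $\Xi\cap2\Lambda$.
\end{proof}

\section{Obstructions}\label{sec:obstr}

An \emph{obstruction} for an orbit $\OO$ is a triple $(\Pi,I,\ph)$ of the following kind. The sets $\Pi$ and $I$ lie in one marked base of $\OO$. The roots in $\Pi$ have type (T). The roots in $I$ have type (N) and are orthogonal to each other and to $\Pi$. The weight $\ph$ lies in $2\Lambda\cap(\Xi(\OO)+\ZZ I)$ and is orthogonal to $I$. Finally, one of the following holds:
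\begin{itemize}
\item $\Pi=\{\gamma_1,\gamma_2\}$ has type $\AAA_2$, and $\theta_{\gamma_1}(\ph)\not\equiv\theta_{\gamma_2}(\ph)\pmod2$;
\item $\Pi=\{\gamma_1,\gamma_2,\gamma_3\}$ has type $\CCC_3$, the numbers $\theta_{\gamma_2}(\gamma_3)$ and $\theta_{\gamma_3}(\ph)$ are odd, and $\theta_{\gamma_1}(\ph)$ and $\theta_{\gamma_2}(\ph)$ are even.
\end{itemize}
All these values are integers, by Lemma~\ref{lem:pairs}. Obstructions are preserved by translation and by passing between $\OO$ and $\OO^C$. An obstruction in a subquotient is an obstruction in $X$.

Proposition~\ref{prop:braid} says that a braid relation fails on $\B(X(\RR))$ if and only if some orbit with real points has an obstruction of type $\AAA_2$ with $I=\varnothing$.

\begin{proposition}\label{prop:down}
If an orbit with real points has an obstruction, then some braid relation fails on $\B(X(\RR))$.
\end{proposition}

We first describe the subquotient spanned by an obstruction.

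\begin{lemma}\label{lem:pattern}
In the subquotient spanned by $\Pi\cup I$, the roots in $I$ are isolated nodes of the Dynkin diagram. The remaining nodes either are the roots in $\Pi$ or form a diagram of type $\GGG_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:open}(2), any $\nu\in I$ is simple. Suppose that it has a neighbor $\beta$. Then $\beta$ lies in the support of some $\gamma\in\Pi\cup I$ orthogonal to $\nu$. By the same lemma, $\gamma=\nu+\beta$ lies in $\Pi$, and $\nu,\gamma$ are short roots in a system of type $\BBB_2$. So $\Pi$ contains a short root $\gamma'$ with $\langle\gamma',\gamma^\vee\rangle=-1$. Since $\gamma'\perp\nu$, we get $\langle\gamma',(\gamma+\nu)^\vee\rangle=-1/2$, which is absurd. The second claim follows by comparing ranks.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:down}]
We may pass to the subquotient of Lemma~\ref{lem:pattern}, so that the orbit $\OO$ is open and contains $eH$.

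Suppose that $\nu\in I$. Write $G=G_\nu G_1$ as an almost direct product, where $G_\nu$ is simple with roots $\pm\nu$. The image of $H\cap P_\nu$ in $PGL_2$ is the normalizer of a torus. So there is an element $n\in H\cap P_\nu$ that normalizes a maximal torus $A$ of $H\cap P_\nu$ and inverts its image in $PGL_2$. In the connected solvable group $P_\nu/G_\nu$, the element $n$ centralizes the image of $A$. Hence the commutators of $n$ with $A$ form a maximal torus $T_\nu$ of $G_\nu$. It is the identity component of the normal subgroup $H\cap G_\nu$ of $H$. Therefore $H^\circ=T_\nu(H\cap G_1)^\circ$, and up to finite covers $X$ is the product of $G_\nu/T_\nu$ and a $G_1$-space.

Let $\OO_+$ be the orbit covered by $\OO$ via $\nu$. By the product decomposition, $\Delta_{\OO_+}=\Delta_\OO\setminus\{\nu\}$, with the restricted coweights. By Lemma~\ref{lem:rk1}, $\OO_+$ has real points, and $\Xi(\OO_+)$ is the orthogonal projection of $\Xi(\OO)$ to $\nu^\perp$. Remove from $I$ the root $\nu$ and all roots lying in $\Xi(\OO_+)$. With the same $\Pi$ and $\ph$, this gives an obstruction for $\OO_+$. By induction we may assume that $I=\varnothing$.

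It remains to treat the case where $\Pi=S=\{\gamma_1,\gamma_2,\gamma_3\}$ has type $\CCC_3$. Write $\theta_i=\theta_{\gamma_i}$. The parities at $\ph$ show that $\gamma_3$ shares no coweight with $\gamma_1$ or $\gamma_2$. So Lemma~\ref{lem:pairs} gives $\theta_1^\pm(\gamma_3)=0$ and $\theta_2^\pm(\gamma_3)=-1$. In particular, $\gamma_1$ and $\gamma_2$ share no coweight either. By \eqref{eq:values} and (R4), the subquotient for $\{\gamma_1,\gamma_2\}$ is a model (i) of \S\ref{subsec:regular}, and the one for $\{\gamma_2,\gamma_3\}$ is a model (ii).

Let $\theta_2^+$ be the coweight vanishing on $\gamma_1$, and let $\OO_+$ be the corresponding orbit covered via $\gamma_2$. It has real points, since $\theta_2^+\ne\theta_2^-$. In the first subquotient it is $\OO(\gamma_1)$. In the second it is $\OO(\gamma_2+\gamma_3)$ or its translate by $s_{\gamma_2}$. Thus $\gamma_1$ and $\gamma_2+\gamma_3$ lie in $\Delta_{\OO_+}$. They have type (T) and form a base of type $\AAA_2$. One coweight of $\gamma_1$ is the restriction of $\theta_1$, and one of $\gamma_2+\gamma_3$ is the restriction of $\theta_3$ or $\theta_3\circ s_{\gamma_2}$. On
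$$
\ph-\theta_2^+(\ph)\gamma_2\in\Xi(\OO_+)\cap2\Lambda
$$
the former is even and the latter is odd. Now apply Proposition~\ref{prop:braid}.
\end{proof}

\section{Lifting obstructions to the open orbit}\label{sec:lift}

\begin{proposition}\label{prop:up}
If some orbit has an obstruction, then so has $\Omax$.
\end{proposition}

The proof is given in \S\ref{subsec:proof-up}. It compares an orbit of corank one with an orbit of maximal rank, one root at a time. The first lemma provides a single orbit of maximal rank that serves for all these comparisons.

\subsection{The cotangent bundle}

\begin{lemma}\label{lem:above}
One can attach to each orbit $\OO$ a nonempty set $\UU(\OO)$ of orbits of maximal rank, in such a way that:
\begin{enumerate}
\item any two elements of $\UU(\OO)$ differ by an element of $W$ fixing $V(\OO)$ pointwise;
\item $\UU(w\OO)=w\UU(\OO)$ for all $w\in W$;
\item an orbit of maximal rank that covers $\OO$ belongs to $\UU(\OO)$.
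\end{enumerate}
\end{lemma}

\begin{proof}
By passing to a cone, we may assume $X$ quasi-affine. Let $\widetilde T^*X=T^*X\times_{\ttt^*/W}\ttt^*$ be the fiber product defined by the momentum map. The conormal bundle of the family of $U$-orbits in $\OO$ lifts to an irreducible subvariety $\widetilde\U_\OO$ of $\widetilde T^*X$, which projects onto $V(\OO)\otimes\CC\subseteq\ttt^*$. Knop proved that $\OO\mapsto\overline{G\widetilde\U_\OO}$ is a $W$-equivariant bijection from the orbits of maximal rank onto the irreducible components of $\widetilde T^*X$. These components map onto $T^*X$ and are permuted transitively (\cite[6.4, 6.5]{Kn95}; see also \cite[\S5]{CFT}). Let $\UU(\OO)$ correspond to the set of components containing $\widetilde\U_\OO$.

Let $Z$ be a component, with stabilizer $W_Z$. The map $Z/W_Z\to T^*X$ is finite and birational, hence an isomorphism. So if $z\in Z\cap wZ$, then $w^{-1}z\in W_Zz$. It follows that the components through $z$ form one orbit of the stabilizer of $z$ in $W$. Taking $z$ general in $\widetilde\U_\OO$, we see that $\UU(\OO)$ is one orbit of the pointwise stabilizer of $V(\OO)$. This gives (1).

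Let $\alpha\in S$. The $\alpha$-subquotient $Y$ through $\OO$ is quasi-affine, since it is homogeneous and its function field is generated by the $\Ru{(P_\alpha)}$-invariant regular functions on $P_\alpha\OO$. Let $\mathcal N\subseteq T^*X$ be the conormal bundle of the family of $\Ru{(P_\alpha)}$-orbits in $P_\alpha\OO$. The natural map
$$
\widetilde T^*X\supseteq\mathcal N\times_{\ttt^*/\langle s_\alpha\rangle}\ttt^*\longrightarrow\widetilde T^*Y
$$
is smooth and surjective, with irreducible fibers. It commutes with $s_\alpha$, and pulls back each $\widetilde\U$ for $Y$ to the corresponding one for $X$; see \cite[\S6.5]{CFT}. Apply Knop's theorem to $Y$. The components of the source are the closures of $P_\alpha\widetilde\U_{\OO_1}$, with $\OO_1$ of maximal rank in $P_\alpha\OO$, and $s_\alpha$ permutes them as it permutes these orbits. So $\UU(s_\alpha\OO_1)=s_\alpha\UU(\OO_1)$ for such $\OO_1$.

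If $\OO_1$ covers $\OO_\pm$ via $\alpha$, there is only one component. Hence $\UU(\OO_1)\subseteq\UU(\OO_\pm)$, which gives (3). The sets $s_\alpha\UU(\OO_+)$ and $\UU(\OO_-)$ are orbits of the same group and both contain $\UU(\OO_1)$, so they are equal. This completes the proof of (2).
\end{proof}

\subsection{Orbits of corank one}
In this subsection $X$ has full rank and $\OO'$ is an orbit of corank one.

\begin{lemma}\label{lem:gallery}
Let $\Pi\subseteq\Delta_{\OO'}$. There exist $w\in W$ and $K\subseteq S$ such that $w\Delta_{\OO'}\subseteq\Phi^+$, $w\Pi\subset\Phi_K$, $|K|=|\Pi|+1$, and $P_Kw\OO'$ contains an orbit of maximal rank in $X$.
\end{lemma}

\begin{proof}
Let $C=T_{\OO'}$, and use the notation of Lemma~\ref{lem:fixed}. Choose a cocharacter $\lambda$ of $C$ with $V(\OO')=V(\Omax)\cap\ker\lambda$. It is not central, because a translate of $\OO'$ is covered, and $M$ is its centralizer. Take $x\in Y$ lying in a $W_M$-translate $\OO''$ of $\OO'$, and put $H=G_x$. Let $\g_k$ and $\h_k$ be the weight spaces of $\lambda$. The numbers
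$$
d_k=\dim\g_k-\dim\h_k-\dim\h_{-k}\qquad(k>0)
$$
do not depend on $x\in Y$.

Consider a general line in the direction $\lambda$ inside the dominant chamber of $M$. It passes through a sequence of Weyl chambers, that is, of Borel subgroups $B'\supset T$. The sequence starts with $\bb'\supset\bigoplus_{k>0}\g_k$ and ends with $\bb'\supset\bigoplus_{k<0}\g_k$. The line crosses the wall of each root $\beta$ with $k=\langle\beta,\lambda\rangle>0$ exactly once; call $k$ the \emph{level} of the crossing. The two adjacent Borel subgroups generate a parabolic subgroup $P'$, and the image of $H\cap P'$ in $PGL_2$ contains a maximal torus. If $B'=n_w^{-1}Bn_w$, then by Lemma~\ref{lem:fixed}(1) the type of this image is the type of the simple root $\pm w\beta$ for $w\OO''$. In types (T) and (N) the orbit $w\OO''$ is covered via this root, and we call the crossing \emph{toric}.

Let $e_\pm\in\{0,1\}$ indicate whether the image contains the root subgroup for $\pm\beta$. At the crossing, $\dim(\h_k\cap\bb')$ drops by $e_+$ and $\dim(\h_{-k}\cap\bb')$ grows by $e_-$. Summing along the line, we get
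\begin{equation}\label{eq:count}
d_k=\#\{\text{toric crossings of level }k\}-\#\{\text{crossings of type (P) and level }k\}.
\end{equation}

We claim that $d_k>0$ for some $k$. Some translate $w_1w_2\OO'$ is covered, where $w_2\in W_M$ and $w_1\Phi_M^+\subseteq\Phi^+$. So for $\OO''=w_2\OO'$ some line has a toric crossing, of level $k$ say. If it has no crossing of type (P) and level $k$, the claim follows. Otherwise, let $\delta$ be the root of such a crossing. Then $\delta\perp V(\OO')$, so $\delta^\vee$ is proportional to $\lambda$ on $\Phi$. Thus $\delta$ is unique, and $d_k\ge0$. The torus $C$ is maximal in $H\cap P'$, and some element of $H\cap P'$ normalizes it and acts on it as $s_\delta$. Hence $\dim\h_k=\dim\h_{-k}$. The involution $\beta\mapsto2\delta-\beta$ of the roots of level $k$ has the single fixed point $\delta$, so $\dim\g_k$ is odd. Therefore $d_k$ is odd, and the claim follows.

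By \eqref{eq:count}, \emph{every} general line has a toric crossing for $\OO''=\OO'$. Choose a general point $v$ of the face of the dominant chamber of $\Phi_{\OO'}$ on which $\Pi$ vanishes. Choose a general point $v'$ of that chamber close to $v$. After a translation preserving the positivity of $\Delta_{\OO'}$, we may assume that $v'$ is dominant for $\Phi$. The line through $v'$ has a toric crossing, at the wall of some root $\beta$. Let $z$ be the point of $v+\RR\lambda$ on this wall. Since $v$ is general, the roots vanishing at $z$ are those in $\QQ\Pi\oplus\QQ\beta$. Since $v'$ is close to $v$, the point $z$ lies in the closure of the chambers adjacent to the crossing. Let $w$ make one of these chambers dominant, and let $K$ be the set of simple roots vanishing at $wz$. Then $w\OO'$ is covered via a root in $K$, and $w,K$ have the required properties.
\end{proof}

Fix $\OO\in\UU(\OO')$. Let $b$ belong to a marked base of $\OO$. We say that $\gamma\in\Delta_{\OO'}$ \emph{inherits from} $b$ if some coweight of $\gamma$ is, up to sign, the restriction of a coweight of $b$.

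\begin{lemma}\label{lem:inherit}
For each $\gamma\in\Delta_{\OO'}$ one of the following holds, where $a,b$ are distinct elements of some marked base of $\OO$.
\begin{enumerate}
\item The root $\gamma=\pm b$ inherits from $b$, and $V(\OO')$ is the kernel of a coweight of $a$.
\item The roots $a,b$ form a base of type $\BBB_2$, with $a$ short and $\theta^\pm_a(b)=-1$. The root $\gamma=\pm(a+b)$ inherits from $b$, and $V(\OO')$ is the kernel of a coweight of $a$.
\item There is a root $\delta\perp V(\OO')$, of the same length as $\gamma$, such that the four vectors $(\pm\gamma\pm\delta)/2$ lie in $\Phi_\OO$. The root $b$ is one of them, and $\gamma$ inherits from $b$.
\item We have $\gamma\in\Phi_\OO\cap(\QQ a+\QQ b)$ and $\theta_b^\pm(a)=-1/2$.
\item We have $\gamma\in\Phi_\OO\cup\Xi(\OO)$, and $\gamma$ lies in a component of $\Phi$ of type $\GGG_2$ that is not contained in $V(\OO')$.
\end{enumerate}
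\end{lemma}

\begin{proof}
By Lemma~\ref{lem:above}, the statement does not depend on the choice of $\OO$ and is compatible with translation. By Lemma~\ref{lem:gallery} for $\Pi=\{\gamma\}$, we may pass to a subquotient with $|S|=2$. In it, some $v\OO'$ is covered by an orbit $v\OO$, and we may use this $\OO$.

A translate of $\OO'$ covers an orbit of corank two, via the corresponding translate of $\pm\gamma$. A point of that orbit fixed by its torus has a regular stabilizer. By Lemma~\ref{lem:fixed}, we may therefore assume that we are in the setting of \S\ref{subsec:regular}, with $\OO'=\OO(\beta)$ and $\gamma=\pm\beta$.

Suppose that $\Phi$ has type $\GGG_2$. By Lemma~\ref{lem:pairs}, either $\Phi_\OO=\Phi$, or $\Phi_\OO$ consists of the short roots and they have type (T). In the latter case $\Phi\subset\Xi(\OO)$. So (5) holds.

In cases (i), (ii) and (iv) of \S\ref{subsec:regular}, we have $\Phi_\OO=\Phi$ and $\OO=\Omax$. The description given there shows that (i) gives (1), that (ii) gives (1) or (2), and that (iv) gives (4).

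In case (iii), $\Phi_\OO$ consists of the short roots. The orbits of maximal rank are $\OO$ and $s_\delta\OO$, and $\delta\perp V_0$. Suppose first that $\gamma$ is short. By the choice of $\OO$, the space $V(\OO')$ is the kernel of a coweight of some root $a$ in a marked base. The other root of this base is $b=\pm\gamma$. The coroot of a long root does not vanish on $\gamma$. So by Lemma~\ref{lem:pairs}(2), it is $b$ whose coweights are coroots of long roots. One of them is $\pm\delta^\vee$, which vanishes on $V_0$. By \eqref{eq:Obeta}, we get (1).

Suppose finally that $\gamma$ is long, so that $V(\OO')=\ker\delta^\vee$. For a short positive root $\beta'$, the space $V(\OO(\beta'))=V_0\oplus\QQ\beta'$ is the kernel of a coweight of a root $b\perp\beta'$ in a marked base of $\OO$ or $s_\delta\OO$. This coweight vanishes on $V_0$ and takes the value $\pm1$ on $\gamma=\pm b\pm\beta'$. Since $s_\delta$ fixes $V(\OO')$ pointwise, we get (3).
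\end{proof}

\subsection{Roots of type (N)}
Let $R_\OO$ be obtained from $\Phi_\OO$ by doubling the roots of type (N). By \eqref{eq:N}, it is a root system in $\Xi(\OO)$.

\begin{lemma}\label{lem:reduce}
Let $R=R_\OO$, or let $\OO=\Omax$ and $R=R_X$. Let $F\subseteq\Phi_\OO$ consist of roots of type \textup{(N)}, and let $\ph\in\Xi(\OO)+\ZZ F$. Then there is a set $F'\subset\Phi_\OO\cap\QQ F$ of pairwise orthogonal roots of type \textup{(N)} such that $\ph\in\Xi(\OO)+\ZZ F'$ and $2F'$ lies in a base of $R$.
\end{lemma}

\begin{proof}
Choose a smallest set $F'$ of roots of type (N) in $\QQ F$ with $\ph\in\Xi(\OO)+\ZZ F'$. By \eqref{eq:N}, $\ph$ is congruent to the sum of $F'$ modulo $\Xi(\OO)$. By minimality, no signed sum of a nonempty subset of $F'$ lies in $\Xi(\OO)$, and no signed sum of two or more elements lies in $\Phi_\OO$. In particular, the elements of $F'$ are pairwise orthogonal.

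Let $\sigma=\sum_{\nu\in F'}n_\nu\nu$ be a root of $R$. Then $n_\nu=\langle\sigma,\nu^\vee\rangle/2$ is an integer. All $n_\nu$ are even, since $\sigma\in\Xi(\OO)$. So $\sigma\in2\ZZ\Phi$. Roots of $G$ are primitive in $\ZZ\Phi$, so (R3) shows that $\sigma=2\nu'$ with $\nu'$ of type (N). Now $|n_\nu|=|\langle\nu',\nu^\vee\rangle|\le3$. Thus $\nu'$ is a signed sum of elements of $F'$, and $\nu'\in\pm F'$. We have shown that $R\cap\QQ F'=\pm2F'$, so $2F'$ lies in a base of $R$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:up}}\label{subsec:proof-up}
Let $\OO'$ be an orbit of non-maximal rank with an obstruction. It suffices to find an orbit of larger rank with an obstruction. After a translation, $\OO'$ is covered by an orbit $\OO_1$. Passing to the fixed points of $T_{\OO_1}$ by Lemma~\ref{lem:fixed}, we may assume that $X$ has full rank and $\OO'$ has corank one.

Let $(\Pi,I,\ph)$ be an obstruction in the base $\Delta_{\OO'}$. By Lemma~\ref{lem:gallery}, we may pass to a subquotient with $|S|=|\Pi\cup I|+1$. Then $\Phi\cap V(\OO')$ lies in the span of $\Pi\cup I$. By Lemma~\ref{lem:pattern},
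\begin{equation}\label{eq:comp}
\text{the component of $\Phi\cap V(\OO')$ containing $\Pi$ has type $\AAA_2$, $\GGG_2$ or $\CCC_3$.}
\end{equation}
Fix $\OO\in\UU(\OO')$, and suppose that $\OO$ has no obstruction. We shall reach a contradiction. From now on, types of roots refer to $\OO$, and ``cases'' refer to Lemma~\ref{lem:inherit}.

Let $F$ be the set of roots of type (N) in $\Phi_\OO$ that are orthogonal to $\ph$. By Lemmas~\ref{lem:rk1} and~\ref{lem:above}, we have $\Xi(\OO')=\{\chi-\theta(\chi)\alpha\mid\chi\in\Xi(\OO)\}$ for some root $\alpha$ in a marked base of $\OO$ and a coweight $\theta$ of it. If $\alpha$ has type (N), then $\alpha\in F$. Hence
\begin{equation}\label{eq:lattices}
\Xi(\OO)\cap V(\OO')\subseteq\Xi(\OO')\subseteq\Xi(\OO)+\ZZ F,
\end{equation}
and the first inclusion has index at most $2$.

\subsubsection*{Step 1: the roots $\gamma_1,\gamma_2$ lie in $\Phi_\OO$ and have type \textup{(T)}}
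Case (5) does not occur for a root in $\Pi$, because $\Pi$ would span the component in question. Case (3) for $\gamma_1$ would give $\langle(\gamma_1+\delta)/2,\gamma_2^\vee\rangle=-1/2$, and similarly for $\gamma_2$. In the remaining cases $\gamma_1,\gamma_2\in\Phi_\OO$. By \eqref{eq:lattices}, one of $\gamma_1$, $\gamma_2$, $\gamma_1+\gamma_2$ lies in $\Xi(\OO)$. They are conjugate in $\Phi_\OO$, so all of them do.

Let $\Omega$ be the irreducible component of $\Phi_\OO$ containing them. If $\Omega$ contains roots of type (N), then by \eqref{eq:N} these are its short roots, and $\Omega$ has type $\BBB_n$ with $n\ge3$ or type $\FFF_4$.

\subsubsection*{Step 2: integrality}
Let $b\in\Omega$ be a root of type (T) in a marked base of $\OO$. We claim that $\theta_b$ is integral on $\ZZ\Phi_\OO$. It suffices to evaluate it on a root $\nu$ of type (N) in this base. If $\nu\perp b$, use Lemma~\ref{lem:pairs}. Otherwise $b$ has a long neighbor $b'\perp\nu$, and $\theta_{b'}(2\nu)$ is even. Since $(\{b',b\},\varnothing,2\nu)$ is not an obstruction, $\theta_b(2\nu)$ is even too. This proves the claim. In particular, case (4) does not occur for a root in $\Pi$.

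\subsubsection*{Step 3: the parity function}
We have $I\subset\Xi(\OO)+\ZZ F$. Indeed, any $\nu\in I$ is orthogonal to $\ph$. By Lemma~\ref{lem:inherit}, it either lies in $\Phi_\OO\cup\Xi(\OO)$, or is the sum of the two roots $(\nu\pm\delta)/2\in\Phi_\OO$, which are orthogonal to $\ph$ as well. With \eqref{eq:lattices}, this gives $\ph\in\Xi(\OO)+\ZZ F$.

For $b$ as in Step 2, put $p(b)=\theta_b(\ph)\bmod2$. The Weyl group of $\Phi_\OO$ fixes $\ph$ modulo $2\ZZ\Phi_\OO$. By Step 2, $p(b)$ therefore depends only on the node of the Dynkin diagram of $\Omega$ that $b$ represents, and not on the marked base.

By Lemma~\ref{lem:reduce}, some marked base contains an orthogonal set $F'\subseteq F$ with $\ph\in\Xi(\OO)+\ZZ F'$. At most one element of $F'$ lies in $\Omega$. Changing the base of $\Omega$, we may assume that this element, if any, is the last node of $\BBB_n$ or $\FFF_4$. Call a node \emph{exceptional} if $\Omega$ has type $\BBB_n$, its short roots have type (N), and the node is the $(n-1)$-st one. There are no obstructions for $\OO$ of the form $(\,\cdot\,,F',\ph)$. This has two consequences:
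\begin{itemize}
\item[(a)] $p$ takes equal values on non-exceptional nodes of the same length;
\item[(b)] if $\Omega$ has type $\CCC_n$ with $n\ge3$ or type $\FFF_4$, has no roots of type (N), and $p$ is $0$ on the short nodes and $1$ on the long ones, then $\theta_a(b)$ is even for the short node $a$ and the long node $b$ of the double edge.
\end{itemize}

\subsubsection*{Step 4: the values $\theta_{\gamma_1}(\ph)$ and $\theta_{\gamma_2}(\ph)$}
Let $p_0$ be the value of $p$ on the non-exceptional nodes of the same length as $\gamma_1$. We claim that $\theta_\gamma(\ph)\equiv p_0$ for $\gamma\in\{\gamma_1,\gamma_2\}$. Only cases (1) and (2) remain for $\gamma$.

In case (1), we must show that $b=\pm\gamma$ is not exceptional. Suppose that it is, and let $\nu$ be its short neighbor in the base. The coweight $\theta_a$ with kernel $V(\OO')$ vanishes on $b$, and $\theta_\nu=\nu^\vee/2$ does not. So $a\ne\nu$, and hence $a\perp\nu$. By Lemma~\ref{lem:pairs} there are two possibilities. If $\theta_a(\nu)=0$, then $\nu\in V(\OO')$. Then $\gamma$ is a long root of a subsystem of type $\BBB_2$ in $V(\OO')$, and it also lies in a subsystem of type $\AAA_2$; this contradicts \eqref{eq:comp}. Otherwise $a$ is short and $\theta_a=(a\pm\nu)^\vee$. Then $a\notin\Omega$, so $a\perp b$ and $\theta_a(b)\ne0$, again a contradiction.

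In case (2), $\gamma$ is short in $\Omega$. So $\Omega$ has type $\CCC_n$ with $n\ge3$ or type $\FFF_4$, and has no roots of type (N). A coweight of $a$ vanishes on $\ph\in V(\OO')$, whence $p_0=0$. Since $\theta_a(b)=-1$, (a) and (b) give $p(b)=0$. Thus $\theta_\gamma(\ph)\equiv p(b)=p_0$.

This proves the claim. If $\Pi$ has type $\AAA_2$, it is the desired contradiction.

\subsubsection*{Step 5: type $\CCC_3$}
Now $p_0=0$. The roots $\gamma_1,\gamma_2$ are short in $\Phi$, so $\Omega$ has no roots of type (N). The long root $\gamma_3$ falls under case (1) or (3). In case (3), it inherits from a short root $b$ that is not orthogonal to $\gamma_2$. Then $b\in\Omega$ and $\theta_{\gamma_3}(\ph)\equiv p_0=0$, which is false. So case (1) holds. Then $\gamma_3\in\Omega$, the system $\Omega$ has type $\CCC_n$ or $\FFF_4$, and $p$ is $1$ on the long nodes.

By (b), the root $\gamma_2$ does not fall under case (2). So it inherits from a root $c=\pm\gamma_2$ in some marked base, and $\theta_c(\gamma_3)$ is odd. When the long root $\gamma_3$ is expanded in this base, the short roots have even coefficients. Hence $\theta_c(b)$ is odd for some long root $b$ of the base of $\Omega$. By (b), we have $b\perp c$. The numbers $\theta_c^\pm(b)$ are then opposite and nonzero, so one of them is positive. By Lemma~\ref{lem:pairs}(1), the roots $b$ and $c$ share a coweight. This contradicts $p(b)\ne p(c)$, and completes the proof. \qed

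\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:max}}\label{subsec:end}
Call an obstruction for $\Omax$ \emph{standard} if it lies in the base $\Delta_{\Omax}$, with $\Pi\subseteq\Sigma^\tT$ and $I\subseteq\Sigma^\tN$. By Proposition~\ref{prop:colors}, conditions (A) and (C) hold for all $I$ if and only if there is no standard obstruction.

\begin{lemma}\label{lem:standard}
If $\Omax$ has an obstruction, then it has a standard one of the same type. If $I$ is empty for the former, it can be taken empty for the latter.
\end{lemma}

\begin{proof}
Let $(\Pi,I,\ph)$ be an obstruction in $\Delta_{\Omax}$, and let $\Omega$ be the component of $R_X$ containing $\Pi$. The reflection in a spherical root $\sigma$ is induced by an element of $W$. So it changes an element of $2\Lambda\cap V(\Omax)$ by an element of $2(\ZZ\Phi\cap\QQ\sigma)$. By (R3), this group lies in $2\Xi$, unless $\sigma=2\nu$ with $\nu\in\Sigma^\tN$, when it is $2\ZZ\nu$.

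If $\Omega\subset\Phi\cup2\Phi$, then $\Pi\subseteq\Sigma^\tT$ and $I\cap\QQ\Omega\subseteq\Sigma^\tN$, by Lemma~\ref{lem:open}. Otherwise, the roots of $\Omega$ of one length have type (T), and those of the other length are not proportional to roots of $G$. Then $I\cap\QQ\Omega=\varnothing$, and $\Pi$ has type $\AAA_2$. Write $\gamma_i=u_i\gamma_i'$, with $u_i\in W'$ and $\gamma_i'\in\Sigma^\tT$. Then
$$
\theta_{\gamma_i}(\ph)\equiv\theta_{\gamma_i'}(u_i^{-1}\ph)\equiv\theta_{\gamma'_i}(\ph)\pmod2 .
$$
The nodes $\gamma_1',\gamma_2'$ are joined by a chain of simple edges, and the parity changes along one of them. Replace $\Pi$ by the ends of this edge.

It remains to adjust $F=I\setminus\QQ\Omega$. Write $\ph=\ph_0+\ph_1$, with $\ph_0\in\ZZ(I\cap\QQ\Omega)$ and $\ph_1\in\Xi+\ZZ F$. Apply Lemma~\ref{lem:reduce} to $\ph_1$ and $R_X$. It gives a set $F'$, and a product $u$ of reflections in spherical roots outside $\Omega$, with $uF'\subseteq\Sigma^\tN$. By the first paragraph and Lemma~\ref{lem:pairs}, we have $\theta_\gamma(u\ph)\equiv\theta_\gamma(\ph)$ for $\gamma\in\Pi$. So $(\Pi,(I\cap\QQ\Omega)\cup uF',u\ph)$ is a standard obstruction.
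\end{proof}

If (A) or (C) fails, then $\Omax$ has an obstruction, and a braid relation fails by Proposition~\ref{prop:down}. Conversely, suppose that a braid relation fails. By Proposition~\ref{prop:braid} some orbit has an obstruction. By Proposition~\ref{prop:up} and Lemma~\ref{lem:standard}, there is a standard one, so (A) or (C) fails. This proves Theorem~\ref{thm:main}.

Theorem~\ref{thm:max}(1) follows from the first assertion of Proposition~\ref{prop:braid} for $\OO=\Omax$, together with Lemma~\ref{lem:standard}. Theorem~\ref{thm:max}(2) follows from the second assertion of that proposition. \qed

\section{Examples}\label{sec:examples}

In each example $H$ has its obvious real structure. When $G$ has a factor $\CC^\times$, we denote its identity character by $\eps$.

\subsection{A reductive stabilizer}
Let $G=SL_4\times SL_2$, and let $H$ be the spherical subgroup of pairs $(\operatorname{diag}(zg,z^{-1}h),h)$, with $z\in\CC^\times$ and $g,h\in SL_2$. The module $\bigwedge^2\CC^4$ has two $H$-stable lines, with opposite characters. They give two colors $D^\pm$ moved only by $\alpha_2$. Each of $\CC^4\otimes\CC^2$ and $\mathfrak{sl}_4$ has an $H$-stable line, while $\CC^4$, its dual and $\CC^2$ have none. This gives two further colors, both moved by $\alpha_1$. So $\alpha_1,\alpha_2\in\Sigma^\tT$.

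The function $F_{D^+}F_{D^-}$ on $X$ has divisor $D^++D^-$, and its weight is twice the second fundamental weight. Hence $t^\varnothing_{\alpha_1}\ne t^\varnothing_{\alpha_2}$. So the operators need not define an action of $\vlW_X$ on the open orbits, even when $H$ is connected and reductive.

\subsection{Open orbits versus orbits of maximal rank}
Let $H_0\subset SL_3\subset G_2$ be the stabilizer of a line in $\CC^3$, acting on this line by the character $\chi$. Put
$$
G=G_2\times\CC^\times,\qquad H=\{(h,z)\in H_0\times\CC^\times\mid z^2=\chi(h)\}.
$$
Then $\Sigma=\{\alpha_1,\alpha_1+\alpha_2\}$ has type $\AAA_2$. The two $H_0$-stable lines in the module $\CC^7$ give the colors $D^\pm$ moved by $\alpha_1$. With suitable labelling, $z^{-2}F_{D^+}/F_{D^-}$ is a rational function on $X$ of weight $\pm2\eps$. So $t^\varnothing_{\alpha_1}\ne0$, whereas $t^\varnothing_{\alpha_1+\alpha_2}=0$. The hypothesis of the main theorem of \cite{CFT} is satisfied, but the braid relation of type $\GGG_2$ fails on $\Bmax(X(\RR))$.

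\subsection{Condition (C)}
Let $G=PSp_6\times\CC^\times$ and $H=H(A,\Psi)$, where
$$
\Psi=\{\alpha_1,\alpha_2,\alpha_2+\alpha_3\},\qquad A=\ker(\alpha_2+\alpha_3-2\eps).
$$
Then $\Sigma=S$ and $\Gamma_\varnothing=2\ZZ\Phi\oplus2\ZZ\eps$. On $(\alpha_1,\alpha_2,\alpha_3,2\eps)$, the forms $\rho_{\alpha_1}$, $\rho_{\alpha_2}$, $\rho_{\alpha_3}$ take the values
$$
(1,0,0,0),\qquad(0,1,-1,0),\qquad(0,0,1,1).
$$
Thus (A) holds and (C) fails. The reflection operators define an action of $W$ on $\Bmax(X(\RR))$, but not on $\B(X(\RR))$.

\subsection{Nonempty sets $I$}
Let $G=PGL_2\times PGL_3\times\CC^\times$, with simple roots $\nu,\alpha_1,\alpha_2$. Let $N\subset PGL_2$ be the normalizer of the diagonal torus, with its sign character $\operatorname{sgn}$. Let $H_0\subset PGL_3$ be the product of the diagonal torus with $U_{-\alpha_1-\alpha_2}$. Put
$$
H=\{(n,h,z)\in N\times H_0\times\CC^\times\mid z^2=\operatorname{sgn}(n)\,\alpha_1(h)\}.
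$$
The double cover of $X$ given by $\operatorname{sgn}(n)=1$ is a solvable model. From it we find that $\Sigma=\{2\nu,\alpha_1,\alpha_2\}$ and
$$
\Xi=\ZZ\alpha_1\oplus\ZZ\alpha_2\oplus\{k\nu+2l\eps\mid k+l\text{ is even}\},\qquad\rho_{\alpha_1}(2\eps)=1,\quad\rho_{\alpha_2}(2\eps)=0 .
$$
The lattice $\Gamma_\varnothing$ is spanned by $2\alpha_1$, $2\alpha_2$, $2\nu$ and $4\eps$, so $t^\varnothing_{\alpha_1}=t^\varnothing_{\alpha_2}=0$. But $2\eps\in\Gamma_{\{\nu\}}$, and (A) fails for $I=\{\nu\}$. Thus the action of $W$ on $\Bmax(X(\RR))$ may fail to extend to $\B(X(\RR))$ by the reflection operators even when $G$ is simply laced.

\end{document}
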